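\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\lf}{\operatorname{left}}
\newcommand{\rf}{\operatorname{right}}

\begin{document}

\title[A short proof of Bernardi's formula]{A short proof of Bernardi's formula for unicellular maps on general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map is unicellular when it has only one face. Bernardi extended the Harer-Zagier formula to unicellular maps on general surfaces. He did so through a degree-preserving correspondence between colored unicellular maps and orientable maps carrying a spanning planar submap. We give a short and explicit proof of this correspondence.

The hard part of the original proof is to single out a canonical spanning tree in a plane map. We show that this tree is the complement of a shortest-path tree of the dual map, once the lengths have been perturbed by a small flow leaving the root. Existence and uniqueness then follow together from one conservation identity. We also replace the counting of bi-Eulerian tours by a local rule which reassigns half-edges.
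\end{abstract}

\maketitle

\section{Introduction}
A \emph{map} is a connected graph drawn on a closed surface so that every face is a disc, taken up to homeomorphism. It is \emph{unicellular} when it has only one face, \emph{planar} when the surface is the sphere, and \emph{orientable} when the surface is orientable. It is \emph{$q$-colored} when its vertices are colored by a surjection onto $[q]=\{1,\ldots,q\}$. Neighboring vertices may share a color.

Harer and Zagier~\cite{HZ} showed that there are $2^{q-1}\binom{n}{q-1}(2n-1)!!$ rooted orientable $q$-colored unicellular maps with $n$ edges, and Lass~\cite{La} explained this formula by means of Eulerian tours. Bernardi~\cite{Be} found the corresponding number when all surfaces are allowed:
\begin{equation}\label{eq:main}
U_n(q)=\sum_{r=1}^{n-q+2}\frac{q!\,r!}{2^{r-1}}\,P_{q,r}\binom{2n}{2q+2r-4}(2n-2q-2r+3)!!.
\end{equation}
Here $P_{q,r}$ counts rooted planar maps with $q$ vertices and $r$ faces, with $P_{1,1}=1$ and $(-1)!!=1$.\footnote{This is Corollary~10 of~\cite{Be}. We follow the numbering of the arXiv version, whose introduction misprints the last factor.} Formula~\eqref{eq:main} comes from a finer statement~\cite[Theorem~9]{Be}, which relates $q$-colored unicellular maps to orientable maps on the vertex set $[q]$ with a marked planar submap, and which keeps track of the total degree of each color.

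The purpose of this paper is to give a simpler proof of that statement (Theorem~\ref{thm:main} below). Besides the usual combinatorial descriptions of maps, we take for granted only Euler's relation and the duality between spanning trees of a planar map and of its dual.

In Section~\ref{sec:exits} we encode a colored unicellular map by listing the sides of its face color by color. In Section~\ref{sec:orientable} we note that, in the orientable case, these lists already are a map with a spanning tree. In Section~\ref{sec:general} we treat general surfaces. A local rule converts the lists into a map with a spanning tree and some oriented edges. This rule takes the place of the edge-labelled graphs, bi-Eulerian tours and multiplicity computations of~\cite{Be}. The theorem then reduces to the following fact:
\begin{enumerate}
\item[($\star$)] a plane map with a root-vertex has exactly one spanning tree such that, when the other edges are oriented counterclockwise, the number of these edges entering each subtree exceeds the number leaving it by $0$ or $1$.
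\end{enumerate}
Section~\ref{sec:proof} contains the main simplification, a half-page proof of~($\star$). We put lengths on the dual map for which the condition in~($\star$) becomes the triangle inequality, with no ties.

We now describe what is borrowed from earlier work. The use of last exits is due to Lass. The overall route is Bernardi's: our admissible arrowed maps are equivalent to his compatibly-oriented tree-rooted maps, and the idea of cutting their oriented edges and rejoining them in a planar way is his. That rejoining is Schaeffer's closure~\cite{Sc}, and trees with charges $0$ and $1$ go back to Bouttier, Di Francesco and Guitter~\cite{BDG}. Statement~($\star$) is equivalent to~\cite[Theorem~8]{Be}. The proof there builds a canonical orientation, runs an iterated opening procedure, and establishes injectivity separately by comparing two distances and by an induction. The general method of Albenque and Poulalhon~\cite{AP} also applies. It needs the existence and uniqueness of minimal orientations, an induction on faces to find the tree, and a further argument for its uniqueness. None of these steps is needed here.

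Our tools for~($\star$) come from network optimization. Planar flows were obtained from dual distances by Hassin~\cite{Ha} and by Khuller, Naor and Klein~\cite{KNK}. The perturbation is the one that Erickson, Fox and Lkhamsuren~\cite{EFL}, building on Park and Phillips~\cite{PP}, use to make shortest paths unique. It is also related to Cunningham's strongly feasible trees~\cite{Cu}. Leftmost geodesic trees have appeared before in bijections for maps, for instance in~\cite{DL}. What we have not seen elsewhere is the deduction of~($\star$) from the perturbation, through identity~\eqref{eq:key} below.

\section{Unicellular maps and last exits}\label{sec:exits}
We assume $n\geq1$, since for $n=0$ there is only the one-vertex map and all statements are trivial.

Take a polygon with corners $0,1,\ldots,2n-1$, read modulo $2n$, whose side $s$ runs from corner $s$ to corner $s+1$. A \emph{rooted unicellular map} with $n$ edges is a partition of the sides into pairs, each declared \emph{straight} (glued in opposite directions) or \emph{twisted} (glued in the same direction). It is orientable exactly when no pair is twisted. A $q$-coloring is a surjection $s\mapsto c_s$ from the corners to $[q]$ which respects the gluing. The \emph{degree} $d_i$ of the color $i$ is the number of corners of that color, which is the sum of the degrees of the vertices colored $i$. The \emph{root color} is $\rho=c_0$.

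Fix $\rho\in[q]$ and positive integers $d=(d_1,\ldots,d_q)$ with sum $2n$. A \emph{slot at $i$} is a pair $(i,k)$ with $1\leq k\leq d_i$. Slots are ordered lexicographically, and the slots $(i,d_i)$ with $i\neq\rho$ are called \emph{final}. Given a coloring of the corners, we identify the slot $(i,k)$ with the $k$th side that starts at a corner of color $i$. Its \emph{destination} $\delta(i,k)$ is the color of the corner where that side ends. Consider the condition
\begin{enumerate}
\item[(T)] the arcs $i\to\delta(i,d_i)$, for $i\neq\rho$, form a tree on $[q]$ directed toward $\rho$.
\end{enumerate}
The next lemma is a form of the BEST theorem~\cite[Section~5.6]{St}. We include the standard proof.

\begin{lemma}\label{lem:exits}
The mapping $c\mapsto\delta$ is a bijection from the colorings of the corners with degrees $d$ and root color $\rho$ to the functions $\delta$ which satisfy \textup{(T)} and take each value $j$ exactly $d_j$ times.
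\end{lemma}

\begin{proof}
View $c_0,c_1,\ldots,c_{2n}$ as a closed walk on $[q]$. It leaves $j$ exactly $d_j$ times, so it also enters $j$ exactly $d_j$ times. If the last exit from $i$ leads to $j\neq\rho$, then the last exit from $j$ comes later. This gives~(T).

Conversely, given $\delta$, the only possible walk starts at $\rho$ and always leaves by the first unused slot. Since only $d_j$ slots lead to $j$, the walk can get stuck only at $\rho$, and then all slots at $\rho$ are used. The walk is closed, so if all $d_j$ slots at $j$ are used, then so are all $d_j$ slots leading to $j$. These include the final slot of each child of $j$ in the tree, so all slots at these children are used too. By induction from the root, the walk uses every slot.
\end{proof}

We now add the gluing. In a straight pair, each slot has as its destination the color at which the other slot lies. In a twisted pair, both slots lie at the same color $i$ and have the same destination $j$, and we say that the pair \emph{goes from $i$ to $j$}. We let $w(U)$ be the number of twisted pairs of $U$ containing no final slot.

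\begin{lemma}\label{lem:code}
A rooted $q$-colored unicellular map $U$ with degrees $d$ and root color $\rho$ is the same as a partition of the slots into straight and twisted pairs, each twisted pair lying at a single color and being given a destination, such that \textup{(T)} holds and
\begin{enumerate}
\item[(B)] for every $j$, as many twisted pairs go to $j$ as go from $j$.
\end{enumerate}
Moreover, $w(U)=0$ if and only if $U$ is orientable.
\end{lemma}

\begin{proof}
The straight pairs contain as many slots at $j$ as slots with destination $j$. Hence (B) says that $\delta$ takes each value $j$ exactly $d_j$ times, and Lemma~\ref{lem:exits} gives the first claim. If there are twisted pairs, then by (B) some of them form a directed cycle on $[q]$, possibly a loop. By (T) these cannot all contain a final slot, so $w(U)>0$. If there are none, then $w(U)=0$.
\end{proof}

\section{Orientable unicellular maps}\label{sec:orientable}
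We use the usual description of a \emph{rooted orientable map}~\cite{MT}: a connected graph with a cyclic order on the half-edges at each vertex, this order being made linear at the root-vertex. The map is \emph{tree-rooted} if a spanning tree is marked.

Take a tree-rooted map with vertex set $[q]$, vertex degrees $d$ and root-vertex $\rho$. At each vertex $i\neq\rho$, make the cyclic order linear by putting last the half-edge that leads to the parent of $i$. The half-edges are now identified with the slots. Thus \emph{a tree-rooted map is a partition of the slots into pairs satisfying \textup{(T)}}, where the destination of a slot is the vertex of its partner. The tree consists of the edges containing a final slot.

This is the description given by Lemma~\ref{lem:code} when all pairs are straight. We have recovered~\cite[Theorem~5]{Be}: orientable $q$-colored rooted unicellular maps are in bijection with tree-rooted maps on $[q]$, and an edge with end colors $i,j$ becomes an edge joining $i$ and $j$.

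\section{General unicellular maps}\label{sec:general}
An \emph{arrowed map of weight $w$} is a tree-rooted map on $[q]$ in which $w$ edges outside the tree are oriented. These edges are the \emph{arrows}. The two half-edges of an oriented edge are its \emph{tail} and its \emph{head}. For an edge $e$ of the tree, let $A_e$ be the set of vertices that $e$ separates from the root in the tree. The \emph{charge} of $e$ is
$$\chi(e)=\#\{\text{heads of arrows in }A_e\}-\#\{\text{tails of arrows in }A_e\}.$$
The arrowed map is \emph{admissible} if every charge is $0$ or $1$.

A \emph{marking} of a $q$-colored unicellular map $U$ declares one slot of each twisted pair to be its \emph{tail} and the other to be its \emph{copy}, in such a way that no final slot is a copy. A twisted pair contains at most one final slot, so $U$ has $2^{w(U)}$ markings.

\begin{prop}\label{prop:local}
There is a degree-preserving bijection between the admissible arrowed maps of weight $w$ and the marked $q$-colored rooted unicellular maps $U$ with $w(U)=w$.
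\end{prop}

\begin{proof}
Given an arrowed map, let us try to orient some tree edges toward the root so that every vertex has as many heads as tails. It is equivalent to ask this of every set $A_e$. For $A_e$, the requirement is that $\chi(e)=1$ if $e$ is oriented and $\chi(e)=0$ if it is not. So there is one solution if the map is admissible, and none otherwise.

By Section~\ref{sec:orientable}, an admissible arrowed map is therefore a partition of the slots into unoriented and oriented edges such that every vertex has as many heads as tails, no final slot is a head, and (T) holds. By Lemma~\ref{lem:code}, a marked unicellular map is a partition of the slots into straight and twisted pairs such that (B) holds, no final slot is a copy, and (T) holds.

To pass from one to the other, identify unoriented edges with straight pairs, and keep all tails and their destinations. At a vertex $j$, let $a_1<\cdots<a_m$ be the tails with destination $j$, and let $b_1<\cdots<b_m$ be the tails at $j$. There remain $m$ slots at $j$. In an arrowed map they are assigned bijectively to the $a_k$, as heads. In a marked unicellular map they are assigned bijectively to the $b_k$, as copies. The rule
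$$\text{head of }a_k\ =\ \text{copy of }b_k\qquad(1\leq k\leq m)$$
is a bijection between these two kinds of assignment. It does not change the destination of any final slot, so it respects (T). The weight and $w(U)$ both count the tails which are not final.
\end{proof}

A \emph{planar-rooted map} is a rooted orientable map with a marked connected spanning submap $S$ which is planar for the cyclic orders it inherits. It is \emph{$(w+1)$-externally-labelled} if $S$ has $w+1$ faces and these are labelled $0,1,\ldots,w$. (In~\cite{Be} one chooses a permutation of $[w+1]$ instead. This is equivalent, because the faces of a rooted map can be ordered canonically.)

Let $P$ be such a map on $[q]$, and let $T$ be a spanning tree of $S$. Removing a thin neighborhood of $T$ from the sphere leaves a disc. The other half-edges meet its boundary in a cyclic order which depends only on $T$ and on the orders at the vertices. Planarity of $S$ means that the edges of $S\setminus T$ are non-crossing \emph{chords} of this disc. They cut it into the faces of $S$, so there are $w$ of them.

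Orient each chord so that face $0$ is in the part of the disc on its right. Each face $k\geq1$ is then immediately to the left of exactly one chord $e_k$, the first one crossed on the way from face $k$ to face $0$. Face $0$ is to the left of no chord. Now cut all the chords and, for each $k$, join the tail of $e_k$ to the $k$th head in the order of slots. The result is an arrowed map of weight $w$ with tree $T$, which we denote by $\Lambda(P,T)$.

\begin{prop}\label{prop:chords}
The mapping $\Lambda$ is a degree-preserving bijection from the pairs $(P,T)$ as above to the arrowed maps of weight $w$.
\end{prop}

\begin{proof}
We claim that any arrangement of $w$ tails and $w$ heads around a disc arises from exactly one system of non-crossing chords with a distinguished face $0$. This is clear for $w=0$. For $w>0$, some tail $a$ is immediately followed, in clockwise order, by a head $b$. The face along the boundary between them is to the left of the chord starting at $a$ and of the chord ending at $b$. So these two chords coincide, and the face they cut off is not face $0$. Removing this chord, which can always be put back, proves the claim by induction.

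An arrowed map thus determines the chords and face $0$. The face to the left of a chord must then have label $k$, where the arrow with the same tail ends at the $k$th head. This constructs the unique preimage.
\end{proof}

Rejoining the chords moves no tail and no head. Hence the charges of $\Lambda(P,T)$ can be read directly from the oriented chords of $S$, and they depend only on $S$, its root-vertex, face $0$ and $T$. We call $T$ \emph{admissible} if these charges are all $0$ or $1$. The following theorem is statement~($\star$). It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:tree}
A planar map with a root-vertex and a distinguished face has exactly one admissible spanning tree.
\end{theorem}

Bernardi's correspondence follows.

\begin{theorem}\label{thm:main}
For every $q\geq1$ there is a surjection $\Psi$ from the externally-labelled planar-rooted maps with vertex set $[q]$ onto the $q$-colored rooted unicellular maps on general surfaces, with the following properties for each $U$ in the image.
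\begin{itemize}
\item The fiber $\Psi^{-1}(U)$ has $2^{w(U)}$ elements, all of them $(w(U)+1)$-externally-labelled. Moreover, $w(U)=0$ if and only if $U$ is orientable.
\item For each $i\in[q]$, the degree of the vertex $i$ in any element of $\Psi^{-1}(U)$ is the sum of the degrees of the vertices of $U$ colored $i$.
\end{itemize}
\end{theorem}

\begin{proof}
Send $P$ to $\Lambda(P,T)$, where $T$ is the admissible tree of its submap. By Proposition~\ref{prop:chords} and Theorem~\ref{thm:tree}, this is a degree-preserving bijection from the $(w+1)$-externally-labelled planar-rooted maps to the admissible arrowed maps of weight $w$. Apply Proposition~\ref{prop:local} and forget the marking to obtain $\Psi(P)$. Each $U$ is obtained once for each of its $2^{w(U)}$ markings. The claim about orientability is in Lemma~\ref{lem:code}.
\end{proof}

For example, let the map and its submap both consist of two edges joining the root-vertex $1$ to the vertex $2$. The two spanning trees have charges $1$ and $-1$, so just one is admissible. Both labellings of the faces are sent to the square colored $1,2,1,2$ whose opposite sides form twisted pairs. This is a map on the projective plane with $w=1$.

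\begin{cor}
Formula~\eqref{eq:main} holds. Equivalently,
$$\sum_{n\geq0,\,q\geq1}\frac{U_n(q)}{(2n)!}\,t^ny^q=\frac{e^{t/2}}{2}\sum_{q,r\geq1}\frac{q!\,r!\,P_{q,r}}{(2q+2r-4)!}\left(\frac t2\right)^{q+r-2}(2y)^q.$$
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $U_n(q)$ counts the planar-rooted maps on $[q]$ with $n$ edges, with weight $r!/2^{r-1}$ when the submap has $r$ faces. There are $q!\,P_{q,r}$ such submaps, and each has $m=q+r-2$ edges. The other $2n-2m$ half-edges are distributed among its $2m+1$ gaps, the root corner counting twice, in $\binom{2n}{2m}$ ways. They are then paired in $(2n-2m-1)!!$ ways. This is~\eqref{eq:main}. The second form follows from $\sum_{n\geq m}\binom{2n}{2m}(2n-2m-1)!!\,t^n/(2n)!=e^{t/2}\,t^m/(2m)!$.
\end{proof}

\section{Proof of the existence and uniqueness of the admissible tree}\label{sec:proof}
We prove Theorem~\ref{thm:tree}. Let $S$ be a planar map with $q$ vertices, root-vertex $\rho$ and distinguished face $f_0$. An \emph{arc} $a$ is an edge with a direction, and $\lf(a)$, $\rf(a)$ are the faces on its two sides. A \emph{flow} is a real function on arcs which changes sign when the arc is reversed.

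Send an amount $1/q$ from $\rho$ to each of the other $q-1$ vertices, along any simple paths. The resulting flow $\omega$ satisfies $|\omega|<1$ and has net inflow $1/q$ at every vertex other than $\rho$. Declare that crossing an arc $a$ from right to left has length $1-\omega(a)$. This puts positive lengths on the arcs of the dual map.

For a spanning tree $T$ of $S$, let $T^*$ consist of the duals of the edges not in $T$. Recall that $T\mapsto T^*$ is a bijection onto the spanning trees of the dual map. Let $h_T(f)$ be the length of the path from $f_0$ to $f$ in $T^*$, and define a flow by
$$\phi_T(a)=\omega(a)+h_T(\lf(a))-h_T(\rf(a)).$$
The differences of $h_T$ cancel around each vertex, so $\phi_T$ has the same net inflows as $\omega$. Paths from $f_0$ in $T^*$ cross the oriented chords from right to left, so $\phi_T=1$ on every oriented chord. Now let $e$ be an edge of $T$, directed toward $\rho$. The net inflow of $\phi_T$ into $A_e$ is $|A_e|/q$. The chords contribute $\chi(e)$ to it, and $e$ contributes $-\phi_T(e)$. Hence
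\begin{equation}\label{eq:key}
\phi_T(e)=\chi(e)-\frac{|A_e|}{q},\qquad\text{where }\ 0<\frac{|A_e|}{q}<1.
\end{equation}
As $\chi(e)$ is an integer, we have $\chi(e)\in\{0,1\}$ if and only if $|\phi_T(e)|\leq1$. Therefore
\begin{align*}
T\text{ is admissible}
&\iff \phi_T(a)\leq1\ \text{ for every arc }a\\
&\iff h_T(\lf(a))\leq h_T(\rf(a))+1-\omega(a)\ \text{ for every arc }a\\
&\iff h_T\text{ is the distance from }f_0.
\end{align*}
The last step holds because $h_T(f)$ is the length of some path from $f_0$ to $f$, and the inequalities say that no path is shorter.

An admissible tree exists. Indeed, let each face $f\neq f_0$ choose the last step of a shortest path from $f_0$ to $f$. Since lengths are positive, the chosen steps form a spanning tree $T^*$ of the dual map, and $h_T$ is the distance from $f_0$.

It is unique. Indeed, all admissible trees have the same function $h_T$, hence the same flow $\phi_T$. This flow equals $\pm1$ outside $T$, and by~\eqref{eq:key} it is never an integer on $T$. So it determines $T$.\hfill$\square$

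\section{Additional remarks}
The mapping $\Psi$ is explicit. One computes a shortest-path tree in the dual of the submap, rejoins the chords according to the face labels, turns heads into copies, and runs the walk of Lemma~\ref{lem:exits}. The result does not depend on the paths used to define $\omega$, since admissibility does not refer to $\omega$.

The two intermediate theorems of~\cite{Be} on general surfaces are recovered along the way. Proposition~\ref{prop:local} turns an edge joining $i$ and $j$ into an edge with end colors $i,j$, which gives~\cite[Theorem~7]{Be}. Theorem~\ref{thm:tree}, together with the claim in the proof of Proposition~\ref{prop:chords}, gives the bijectivity of the closure~\cite[Theorem~8]{Be}. Bernardi also applies~\eqref{eq:main} to rederive a recursion of Ledoux~\cite{Le}. We have not revisited that application.

\end{document}
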